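# Elliptic regularization of metric gradient flows without completeness or compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gobbino and Quattrocchi proved that minimizers of the Weighted Energy-Dissipation functional converge to maximal slope curves when the space is complete and the energy has boundedly compact sublevels. We remove completeness and allow approximate minimizers, with the sharp exponential tolerance. In the identification of the limit, we replace compactness by a condition that is necessary for the existence of the flow. If the energy generates an EVI flow, we prove convergence with no compactness at all, with an explicit error of order $\sqrt\varepsilon$, and we show that this order is optimal. We also answer the two open problems of Gobbino and Quattrocchi.

## 1. Introduction

### Setting

Throughout, $(X,d)$ is an **arbitrary** metric space and $F:X\to[0,\infty]$ is lower semicontinuous, with domain $D(F)=\{F<\infty\}$. Its descending slope is
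$$|\nabla F|(x)=\lim_{r\downarrow0}\ \sup_{0<d(x,y)<r}\frac{(F(x)-F(y))_+}{d(x,y)},$$
with $\sup\emptyset=0$ and $|\nabla F|=\infty$ outside $D(F)$. The supremum is lower semicontinuous on $D(F)$, so the slope is a Borel function.

Unless otherwise stated, curves belong to $AC^2_{\rm loc}([0,\infty);X)$. For $\varepsilon>0$ let $d\mu_\varepsilon=\varepsilon^{-1}e^{-t/\varepsilon}dt$ on $(0,\infty)$, and set
$$I_\varepsilon(u)=\int\Big(\frac\varepsilon2|u'|^2+F(u)\Big)d\mu_\varepsilon,\qquad V_\varepsilon(x)=\inf_{u(0)=x}I_\varepsilon(u).$$
Constant curves show that $0\le V_\varepsilon\le F$. Where $V_\varepsilon$ is finite, put
$$G_\varepsilon=\sqrt{2(F-V_\varepsilon)/\varepsilon}\in[0,\infty].$$
A **$\delta$-minimizer from $x$** is a curve with $u(0)=x$ and $I_\varepsilon(u)\le V_\varepsilon(x)+\delta<\infty$. If $V_\varepsilon(x)<\infty$, one exists for every $\delta>0$.

As in [GQ], $u\in AC^2_{\rm loc}([0,T_*);X)$ is a **maximal slope curve** if there is a nonincreasing real function $\psi$ such that $\psi=F\circ u$ at $t=0$ and almost everywhere, and
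$$\frac12\int_s^t\big(|u'|^2+|\nabla F|^2(u)\big)\le\psi(s)-\psi(t)\qquad(0\le s\le t<T_*).\tag{1}$$

We use the following conditions.

- **(K)** Bounded subsets of sublevels of $F$ are relatively compact in $X$.
- **(S)** $|\nabla F|$ is lower semicontinuous on each sublevel of $F$.
- **(C)** If $y_k\to y$ and $\sup_k(F+|\nabla F|)(y_k)<\infty$, then $F(y_k)\to F(y)$.
- **(U)** The slope is a strong upper gradient: $|F(v(t))-F(v(s))|\le\int_s^t|\nabla F|(v)|v'|$ for every absolutely continuous $v$.
- **(D)** Every $x\in D(F)$ is the initial point of a curve $w$ with
$$F(w(t))+\frac12\int_0^t\big(|w'|^2+|\nabla F|^2(w)\big)\le F(x)\quad\text{for a.e. }t>0.$$

Condition (D) is necessary for a global maximal slope curve to start from every point of $D(F)$. It follows from (K), (S), (C) by the classical existence theorem recalled in [GQ, §2], which does not use completeness. It also follows from (K), (S), (U), by applying [AGS, Theorem 2.3.3] to the sublevel $\{F\le F(x)\}$, which is complete under (K).

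### Previous results

- Mielke and Stefanelli [MiS] treated semiconvex energies on Hilbert spaces. They proved convergence of minimizers and approximate minimizers, with convergence rates.
- Rossi, Savaré, Segatti and Stefanelli [RSSS, Theorem 3.6] proved subsequential convergence of exact minimizers in complete metric spaces. They assume compactness and that the relaxed slope is an upper gradient. They also allow a weaker topology and a quadratic lower bound on $F$, which we do not pursue.
- Lin, Segatti, Sire and Wang [LSSW] proved convergence for the Dirichlet energy of maps into CAT(0) spaces.
- Gobbino and Quattrocchi [GQ, Theorem 2.7] assume that $X$ is complete and that (K) holds. They prove that (1) minimizers exist, (2) minimizers with bounded $\varepsilon$ form a relatively compact family, and (3) under (S) and (C), their limits as $\varepsilon\to0$ are maximal slope curves.

Open problem 6.1 of [GQ] asks whether completeness is necessary. Open problem 6.2 asks when $|\nabla V_\varepsilon|=G_\varepsilon$. As noted there, [RSSS, Theorem 7.1] gives this identity when $X$ is geodesic, (K) holds, and $F$ is both continuous and geodesically semiconvex.

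### New results

**Theorem A (convergence in arbitrary metric spaces).** Let $x_0\in D(F)$, $\varepsilon_n\to0$ and $T_*\in(0,\infty]$. Let $u_n$ be a $\delta_n$-minimizer of $I_{\varepsilon_n}$ from $x_0$, where
$$\delta_ne^{T/\varepsilon_n}\to0\quad\text{for every }T<T_*.\tag{2}$$

(a) Under (K), a subsequence of $(u_n)$ converges locally uniformly on $[0,T_*)$.

(b) Assume (D), (S), and either (C) or (U). Then every pointwise limit of a subsequence is a maximal slope curve on $[0,T_*)$.

(c) In (b), the interval cannot be enlarged and (D) cannot be omitted.

Both $\delta_n=0$ and $\delta_n=e^{-1/\varepsilon_n^2}$ allow $T_*=\infty$. Thus the scheme converges under exactly the hypotheses of the classical existence theorem. Proposition 3 extends (a) and (b) to energies depending on $n$.

For the next result, let $\Lambda\ge0$. We say that $F$ **generates an EVI flow with constant $-\Lambda$** if every $x\in\overline{D(F)}$ is the initial point of a continuous curve $S_tx$, lying in $D(F)$ for $t>0$, such that
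$$\frac12\frac{d^+}{dt}d^2(S_tx,y)\le\frac\Lambda2d^2(S_tx,y)+F(y)-F(S_tx)\qquad(t>0,\ y\in D(F)).\tag{3}$$
Here $d^+/dt$ is the upper right derivative. See [MuS] for examples in Hilbert, CAT(0), RCD and Wasserstein spaces.

**Theorem B (optimal rate without compactness).** Suppose that $F$ generates an EVI flow with constant $-\Lambda$, and let $\Lambda\varepsilon\le1/4$. Let $u$ be a $\delta$-minimizer from $x_0\in D(F)$. For $T>0$ put $\eta=\delta e^{T/\varepsilon}$ and $M=F(x_0)+\eta$.

(a) One has
$$\sup_{t\le T}d(u(t),S_tx_0)\le6\sqrt{\varepsilon M}+e^{\Lambda T}\sqrt{2T\big(2\varepsilon|\nabla F|^2(x_0)+4\Lambda\varepsilon M+\eta\big)}.$$

(b) If $\varepsilon\le T$, the same supremum is at most $C(\Lambda,T)\big(\varepsilon^{1/4}\sqrt M+\sqrt\eta\big)$, even when $|\nabla F|(x_0)=\infty$.

(c) The order $\sqrt\varepsilon$ is optimal. For every positive function $\varrho(\varepsilon)=o(\sqrt\varepsilon)$ there are $X,F,x_0$ as above, with $F$ Lipschitz, for which exact minimizers $u_\varepsilon$ exist and satisfy
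$$\limsup_{\varepsilon\to0}\ d(u_\varepsilon(1),S_1x_0)/\varrho(\varepsilon)=\infty.$$

To my knowledge, this is the first error estimate for the scheme in general metric spaces. Part (a) is the counterpart of the estimate of Muratori and Savaré [MuS] for minimizing movements.

**Theorem C (the role of completeness).** There are a set $X\subset\mathbb R^2$, an energy $F$ and a point $x_0\in D(F)$ with the following properties. Conditions (K), (S), (C) hold for both the Euclidean and the maximum distance, and for every $\varepsilon>0$:

(a) with the Euclidean distance, $I_\varepsilon$ has no minimizer from $x_0$;

(b) with the maximum distance, some sequence of minimizers from $x_0$ has no pointwise convergent subsequence.

Theorems A and C settle Open problem 6.1. Without completeness, statements (1) and (2) of [GQ, Theorem 2.7] are false. Statement (3) remains true, and so does (2) when $\varepsilon_n\to0$.

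**Theorem D (slope of the value function).** Let $V_\varepsilon(x)<\infty$.

(a) One always has $|\nabla V_\varepsilon|(x)\ge G_\varepsilon(x)$.

(b) Equality holds if $X$ is a length space and $F$ is continuous at $x$. It also holds if $F$ is geodesically semiconvex, with no continuity assumption.

(c) For each $\varepsilon$, equality can fail on $X=\mathbb R$ under (K), (S), (C).

So either continuity or semiconvexity suffices in Open problem 6.2, and neither compactness nor completeness is needed.

## 2. Two lemmas

We omit the subscript $\varepsilon$ when it is fixed. For $g\ge0$ or $g\in L^1(\mu)$, Fubini's theorem gives
$$\int\Big(\int_0^tg\Big)d\mu(t)=\varepsilon\int g\,d\mu.\tag{4}$$
In particular,
$$I(v)=\int\Big(F(v(t))+\frac12\int_0^t|v'|^2\Big)d\mu(t).\tag{5}$$

The first lemma extends the dynamic programming identity of [RSSS, GQ] to approximate minimizers.

**Lemma 1.** Let $u$ be a $\delta$-minimizer from $x$. Define
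$$W(t)=I(u(t+\cdot)),\qquad E(t)=W(t)-\delta e^{t/\varepsilon}.$$
Then $E(t)\le V(u(t))\le W(t)$ for all $t$. We may therefore define $\gamma(t)\in[0,\infty]$ by
$$F(u(t))=E(t)+\frac\varepsilon2\gamma(t)^2,\tag{6}$$
and $\gamma(t)\ge G(u(t))$. The function $E$ is locally absolutely continuous, and
$$-E'=\tfrac12|u'|^2+\tfrac12\gamma^2\quad\text{a.e.}\tag{7}$$
Consequently,
$$V(u(T))+\frac12\int_0^T(|u'|^2+\gamma^2)\le V(x)+\delta e^{T/\varepsilon}.\tag{8}$$

*Proof.* Clearly $V(u(t))\le W(t)$. Replacing $u$ after time $t$ by almost optimal curves from $u(t)$ gives
$$V(x)\le I(u)-e^{-t/\varepsilon}\big(W(t)-V(u(t))\big).$$
Hence $W(t)-V(u(t))\le\delta e^{t/\varepsilon}$.

Differentiating $W(t)=e^{t/\varepsilon}\int_t^\infty(\frac\varepsilon2|u'|^2+F(u))\,d\mu$ gives $-W'=\frac12|u'|^2+(F(u)-W)/\varepsilon$, which is (7). Finally, (8) follows by integration, since $E(0)\le V(x)$. ∎

The second lemma shows that a point with bounded $G$ is close, in both distance and energy, to a point with bounded slope. Inequality (9) is the estimate of [GQ, Lemma 1].

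**Lemma 2.** Let $x\in D(F)$, let $w$ be as in (D), and write $G=G(x)$. Then
$$\int|\nabla F|^2(w)\,d\mu\le G^2.\tag{9}$$
Moreover, for every $\theta>1$ there is $y\in X$ with
$$|\nabla F|(y)\le\theta G,\qquad0\le F(x)-F(y)\le C_\theta\varepsilon G^2,\qquad d(x,y)\le C_\theta\varepsilon G,$$
where $C_\theta$ depends only on $\theta$.

*Proof.* Put
$$a(t)=\tfrac12\int_0^t|w'|^2,\qquad b(t)=\tfrac12\int_0^t|\nabla F|^2(w),\qquad h(t)=F(x)-F(w(t)).$$
Then $h\ge a+b$ almost everywhere. Using $w$ as a competitor in (5) gives
$$\frac\varepsilon2G^2=F(x)-V(x)\ge\int(h-a)\,d\mu\ge\int b\,d\mu,$$
which is (9) by (4). The slower competitor $t\mapsto w(t/2)$ gives
$$\frac\varepsilon2G^2\ge\int\Big(h-\frac a2\Big)(t/2)\,d\mu(t)\ge\frac12\int h(t/2)\,d\mu(t)=\int h(t)e^{-t/\varepsilon}d\mu(t).$$

Let $\kappa=(1-\theta^{-2})/3$. The three sets
$$\{|\nabla F|(w)>\theta G\},\qquad\{he^{-t/\varepsilon}>\varepsilon G^2/(2\kappa)\},\qquad\{e^{-t/\varepsilon}<\kappa\}$$
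have $\mu$-measure at most $\theta^{-2}$, $\kappa$ and $\kappa$, respectively. For the first two this is Markov's inequality, and they are null if $G=0$.

These numbers sum to less than $1$. Choose $t$ outside all three sets with $h(t)\ge a(t)$, and put $y=w(t)$. Then
$$h(t)\le\frac{\varepsilon G^2}{2\kappa^2},\qquad d^2(x,y)\le2t\,a(t)\le\frac{\varepsilon^2G^2\log(1/\kappa)}{\kappa^2}.$$
So $C_\theta=\kappa^{-2}$ works. ∎

## 3. Proof of Theorem A

We allow the energy to vary, under hypotheses modelled on the stability theorem for maximal slope curves in [CG]. Parts (a) and (b) of Theorem A are the case $F_n=F$, $x_n=x_0$ of the following result.

**Proposition 3.** Let $F_n,F:X\to[0,\infty]$ be lower semicontinuous. Suppose that $x_n\to x_0$ and $F_n(x_n)\to F(x_0)<\infty$. Let $u_n$ be a $\delta_n$-minimizer from $x_n$ for the energy $F_n$ and the parameter $\varepsilon_n\to0$, and assume (2). Call a sequence $(n_k,y_k)$ *admissible* if $n_k\uparrow\infty$ and $\sup_kF_{n_k}(y_k)<\infty$.

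(a) Suppose that $(y_k)$ has a convergent subsequence whenever $(n_k,y_k)$ is admissible and $(y_k)$ is bounded. Then a subsequence of $(u_n)$ converges locally uniformly on $[0,T_*)$.

(b) Suppose that each $F_n$ satisfies (D), and that admissible sequences with $y_k\to y$ satisfy
$$\liminf_kF_{n_k}(y_k)\ge F(y),\qquad\liminf_k|\nabla F_{n_k}|(y_k)\ge|\nabla F|(y).\tag{10}$$
Suppose also that one of the following holds:

- $F_{n_k}(y_k)\to F(y)$ whenever, in addition, the slopes in (10) are bounded;
- $F$ satisfies (U).

Then every pointwise limit $u$ of a subsequence is a maximal slope curve for $F$ on $[0,T_*)$.

*Proof.* Let $E_n,\gamma_n$ be given by Lemma 1, and fix $T<T_*$. For large $n$,
$$-o(1)\le E_n\le F_n(x_n)\ \text{ on }[0,T],\qquad\int_0^T(|u_n'|^2+\gamma_n^2)\le C.$$
In particular, the curves $u_n$ are uniformly $\frac12$-Hölder on $[0,T]$.

Given $t<T$ and $n$ large, choose $t_n\in[t,t+\sqrt{\varepsilon_n}]$ with $\gamma_n(t_n)^2\le C/\sqrt{\varepsilon_n}$. By (6) and the monotonicity of $E_n$,
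$$d(u_n(t_n),u_n(t))\to0,\qquad F_n(u_n(t_n))\le E_n(t)+o(1).\tag{11}$$

(a) By (11), every subsequence of $(u_n(t))$ has a further subsequence converging in $X$. The Arzelà–Ascoli theorem for equicontinuous, pointwise relatively compact families does not require completeness, and it gives (a).

(b) By Helly's theorem, we may pass to a subsequence along which $u_n\to u$ and $E_n\to\psi$ pointwise on $[0,T_*)$, with $\psi$ nonincreasing. From (10) and (11) we get $F(u(t))\le\psi(t)\le F(x_0)$ for all $t$. In particular, $\psi(0)=F(x_0)$.

By Fatou's lemma, $\underline\gamma(t)=\liminf_n\gamma_n(t)$ is finite for almost every $t$. Fix such a $t$, and choose $n_k$ with $\gamma_{n_k}(t)\to\underline\gamma(t)$. By (6), $F_{n_k}(u_{n_k}(t))\to\psi(t)$. Lemma 2, applied to $F_{n_k}$ at $u_{n_k}(t)$, gives points $y_k$ with
$$y_k\to u(t),\qquad F_{n_k}(y_k)\to\psi(t),\qquad|\nabla F_{n_k}|(y_k)\le\theta\gamma_{n_k}(t).\tag{12}$$
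As $\theta>1$ is arbitrary, (10) yields $|\nabla F|(u(t))\le\underline\gamma(t)$.

Now integrate (7) over $[s,t]$. Fatou's lemma and the lower semicontinuity of $\int|u'|^2$ under pointwise convergence show that $u\in AC^2_{\rm loc}$ and that (1) holds.

Under the first alternative, (12) gives $\psi=F\circ u$ almost everywhere. Under (U),
$$F(x_0)-F(u(t))\le\int_0^t|\nabla F|(u)|u'|\le F(x_0)-\psi(t),$$
so $\psi=F\circ u$ everywhere. ∎

*Proof of Theorem A(c).* Let $T_*<\infty$, $X=\mathbb R$, $F(x)=x^2/2$ and $x_0=1$. Exact minimizers converge to $e^{-t}$. Freezing them after time $T_*$ increases their cost by $O(e^{-T_*/\varepsilon})$, so (2) holds for the frozen curves. Their limit $e^{-\min(t,T_*)}$ is not a maximal slope curve on any longer interval.

For the second claim, take the complete Erdős space
$$X=\{x\in\ell^1:x_i\in\{0,1/i\}\text{ for all }i\},\qquad F(x)=e^{-\|x\|_1}.$$
Every $x\in X$ has infinitely many zero coordinates. Changing just one of them, of large index, shows that $|\nabla F|\ge F$, and the reverse inequality is clear. Thus (S) and (C) hold. Every continuous curve in $X$ is constant. Hence the minimizers are constant, and their limit is not a maximal slope curve, since the slope is positive. ∎

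## 4. The error estimate

Assume that $F$ generates an EVI flow. We use the following standard facts [MuS, §3, in particular Theorem 3.5].

- **(E1)** $S$ is a semigroup, and $d(S_tx,S_ty)\le e^{\Lambda t}d(x,y)$.
- **(E2)** For $x\in D(F)$, the curve $w(t)=S_tx$ belongs to $AC^2_{\rm loc}$ and satisfies
$$F(x)-F(w(t))=\int_0^t|w'|^2=\int_0^t|\nabla F|^2(w),\qquad|\nabla F|(w(t))\le e^{\Lambda t}|\nabla F|(x).$$
In particular, $w$ is as in (D), and $d(x,S_tx)\le\sqrt{tF(x)}$.
- **(E3)** For distinct $x,y\in D(F)$, one has $F(x)-F(y)\le|\nabla F|(x)\,d(x,y)+\frac\Lambda2d^2(x,y)$.

Integrating (3) also gives
$$e^{-\Lambda t}d^2(S_tx,y)\le d^2(x,y)+2\int_0^te^{-\Lambda r}\big(F(y)-F(S_rx)\big)dr.\tag{13}$$

The next lemma is a quantitative form of the fact that maximal slope curves coincide with EVI solutions [MuS, Theorem 4.2].

**Lemma 4.** Let $v\in AC^2([0,T];X)$ take values in $D(F)$, with $\int_0^T|\nabla F|^2(v)<\infty$. Put
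$$\mathcal D(v)=F(v(T))-F(v(0))+\frac12\int_0^T\big(|v'|^2+|\nabla F|^2(v)\big).$$
Then $d^2(v(T),S_Tv(0))\le2Te^{2\Lambda T}\mathcal D(v)$.

*Proof.* Restrict $F$ to the compact image of $v$. By (E3), its global slope $\sup_{y\ne x}(F(x)-F(y))_+/d(x,y)$ is at most $|\nabla F|(x)$ plus a constant. The global slope of a lower semicontinuous function is a strong upper gradient [AGS, Theorem 1.2.5]. Hence $F\circ v$ is absolutely continuous.

Put $m=|v'|^2+2(F\circ v)'+|\nabla F|^2(v)$, so that $\int_0^Tm=2\mathcal D(v)$. By (E2), $F(x)-F(S_rx)\le re^{2\Lambda r}|\nabla F|^2(x)$. Applying (13) over a time $h$, with $x=v(t)$ and $y=v(t+h)$, we obtain for almost every $t$
$$d^2(S_hv(t),v(t+h))\le h^2m(t)+o(h^2)\qquad(h\downarrow0).$$
In particular, $m\ge0$.

The function $\rho(t)=d(v(t),S_tv(0))$ is absolutely continuous, and (E1) gives
$$\rho(t+h)\le d(v(t+h),S_hv(t))+e^{\Lambda h}\rho(t).$$
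Thus $\rho'\le\Lambda\rho+\sqrt m$ almost everywhere. The Gronwall and Cauchy–Schwarz inequalities finish the proof. ∎

An approximate minimizer need not have finite slope, so Lemma 4 does not apply to it directly. We apply the lemma to its images under $S_s$ and average in $s$ with respect to the same measure $\mu$ that defines $I$. Deforming a curve by the flow is a familiar device; see, for example, [DS].

**Lemma 5.** If $\Lambda\varepsilon\le1/4$, $z\in\overline{D(F)}$ and $V(z)<\infty$, then
$$\int F(S_sz)\,d\mu(s)\le(1+\Lambda\varepsilon)V(z),\qquad\int d(z,S_sz)\,d\mu(s)\le3\sqrt{2\varepsilon V(z)}.$$

*Proof.* Let $Y_s=\inf_y\{F(y)+d^2(z,y)/(2s)\}$. By (5) and Cauchy–Schwarz, $\int Y_s\,d\mu\le V(z)$, a bound also used in [RSSS]. Since $Y_s$ is nonincreasing in $s$, Chebyshev's integral inequality gives $\int sY_s\,d\mu\le\varepsilon V(z)$.

The function $r\mapsto F(S_rz)$ is nonincreasing, and $\int_0^se^{-\Lambda r}dr\ge s/(1+\Lambda s)$. Hence (13) implies $F(S_sz)\le(1+\Lambda s)Y_s$. This proves the first estimate.

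For $y\in D(F)$, (E1) and (E2) give
$$d(z,S_sz)\le(1+e^{\Lambda s})d(z,y)+\sqrt{sF(y)}\le3e^{\Lambda s}\sqrt{\tfrac12d^2(z,y)+sF(y)}.$$
Therefore $d(z,S_sz)\le3e^{\Lambda s}\sqrt{sY_s}$. The second estimate follows from Cauchy–Schwarz and
$$\int e^{2\Lambda s}d\mu=\frac1{1-2\Lambda\varepsilon}\le1+4\Lambda\varepsilon\le2.\tag{14}$$
∎

*Proof of Theorem B(a).* Since $F(u)<\infty$ almost everywhere, $u$ takes values in $\overline{D(F)}$. For $s>0$ put $v_s(t)=S_su(t)$. By (E1), $|v_s'|\le e^{\Lambda s}|u'|$. By (9) and Lemma 1,
$$\int|\nabla F|^2(v_s(t))\,d\mu(s)\le\gamma(t)^2\quad\text{for a.e. }t.$$
By Tonelli's theorem and (8), Lemma 4 applies to $v_s$ for almost every $s$.

For $x\in D(F)$ define $\omega(x)=\int(F(x)-F(S_sx))\,d\mu(s)$. By (4), (E2), (9) and (14),
$$\omega(x)=\varepsilon\int|\nabla F|^2(S_sx)\,d\mu(s)\le\min\{\varepsilon G(x)^2,\ 2\varepsilon|\nabla F|^2(x)\}.\tag{15}$$
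Using Lemma 5, (14) and then (8), we find
$$\begin{aligned}\int\mathcal D(v_s)\,d\mu(s)&\le(1+4\Lambda\varepsilon)\Big[V(u(T))+\frac12\int_0^T(|u'|^2+\gamma^2)\Big]-F(x_0)+\omega(x_0)\\&\le\omega(x_0)+4\Lambda\varepsilon M+\eta.\end{aligned}$$

Now average in $s$ the inequality
$$d(u(T),S_Tx_0)\le d(u(T),S_su(T))+d(v_s(T),S_Tv_s(0))+d(S_{T+s}x_0,S_Tx_0).$$
The first term contributes at most $3\sqrt{2\varepsilon M}$, by Lemma 5. The last contributes at most $\sqrt{\varepsilon M}$, by (E2). Lemma 4 controls the middle term, and we obtain
$$d(u(T),S_Tx_0)\le6\sqrt{\varepsilon M}+e^{\Lambda T}\sqrt{2T\big(\omega(x_0)+4\Lambda\varepsilon M+\eta\big)}.\tag{16}$$
The right side is nondecreasing in $T$, so (15) and (16) prove (a). ∎

*Proof of Theorem B(b).* Let $\tau=\sqrt{\varepsilon T}\in[\varepsilon,T]$. By (8) and (E2),
$$d(u(t),S_tx_0)\le3\sqrt{M\tau}\qquad(t\le\tau).$$
By (8), there is $t_0\in[0,\tau]$ with $\gamma(t_0)^2\le2M/\tau$. Put $x_1=u(t_0)$. Then (6) and (15) give
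$$F(x_1)+\eta\le2M,\qquad\omega(x_1)\le2M\sqrt{\varepsilon/T}.$$
By Lemma 1, $u(t_0+\cdot)$ is a $\delta e^{t_0/\varepsilon}$-minimizer from $x_1$. For $t\in[t_0,T]$, (16) therefore gives
$$d(u(t),S_{t-t_0}x_1)\le C(\Lambda,T)\big(\varepsilon^{1/4}\sqrt M+\sqrt\eta\big).$$
Finally, $d(S_{t-t_0}x_1,S_tx_0)\le3e^{\Lambda T}\sqrt{M\tau}$ by (E1). ∎

## 5. Optimality of the rate

We first construct, for each $\varepsilon\le1/32$, a smooth surface on which the error at time $1$ is at least $\sqrt\varepsilon/4$. All the data entering Theorem B will be bounded independently of $\varepsilon$. A thin strip in which the metric changes traps the minimizer, but not the gradient flow.

**The surface.** Put $\ell=16\varepsilon^{3/2}$, and define $c$ and $p$ by
$$c(r)=1+16\varepsilon\tanh(r/\ell),\qquad p'(r)=\sqrt\varepsilon\big(1+\tfrac12\tanh(r/\ell)\big),\qquad p(0)=0.$$
Then $\frac12\le c\le\frac32$. Equip $\mathbb R^2$ with the complete Riemannian metric $dr^2+c(r)^{-2}dz^2$.

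Fix a smooth convex function $\chi\ge0$ with $0\le\chi'\le1$ and $\chi(s)=s$ for $s\ge1$. It satisfies $s\le\chi(s)\le s+(1-s)_+$. Set
$$H(r,z)=4-z+p(r),\qquad F=\chi(H),\qquad o=(0,0).$$
Then $F(o)=4$ and $|\nabla F|^2\le(p')^2+c^2<3$.

Write $\sigma=\operatorname{sech}^2(r/\ell)\in(0,1]$. In the orthonormal frame $(\partial_r,c\,\partial_z)$,
$$\operatorname{Hess}H=\begin{pmatrix}p''&-c'\\-c'&-c'p'/c\end{pmatrix},\qquad p''=\frac\sigma{32\varepsilon},\quad c'=\frac\sigma{\sqrt\varepsilon},\quad\frac{c'p'}c\le3.$$
Since $32p''\ge(c')^2$, we get $\operatorname{Hess}H\ge-35$, and hence $\operatorname{Hess}F\ge-35$. By the first variation formula for the distance, the gradient flow of $F$ satisfies (3) with $\Lambda=35$.

**The flow.** Along the flow from $o$ we have $F>1$ up to time $1$. So $F=H$ there, and $r'=-p'(r)\le-\sqrt\varepsilon/2$. Therefore
$$r(S_1o)\le-\sqrt\varepsilon/2.\tag{17}$$

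**The minimizers.** These exist by [GQ, Theorem 2.7]. Let $u=(r,z)$ be any curve from $o$ with finite cost. We use $F\ge H$, the identity $\int z\,d\mu=\varepsilon\int z'\,d\mu$, and the inequality $(z')^2/(2c^2)-z'\ge-c^2/2$. They give
$$I(u)\ge4+\int\Big(\frac\varepsilon2(r')^2+q(r)\Big)d\mu,\qquad q=p-\frac\varepsilon2c^2.$$
Here $q(0)=-\varepsilon/2$ and $q'(0)=0$. Since $|c''|\le1/(16\varepsilon^2)$,
$$q''=p''-\varepsilon(c')^2-\varepsilon cc''\ge-1-\frac3{32\varepsilon}\ge-\frac1{8\varepsilon}.$$
Hence $q(r)\ge-\varepsilon/2-r^2/(16\varepsilon)$.

Integration by parts gives $\int_0^Rr^2d\mu\le2\varepsilon\int_0^Rrr'\,d\mu$ for every $R$. Thus $\int r^2d\mu\le4\varepsilon^2\int(r')^2d\mu$, and so
$$I(u)\ge4-\frac\varepsilon2+\frac\varepsilon4\int(r')^2d\mu.$$

On the other hand, the curve $t\mapsto(0,t)$ has cost at most
$$\frac\varepsilon2+\int\big(4-t+(t-3)_+\big)d\mu=4-\frac\varepsilon2+\varepsilon e^{-3/\varepsilon}.$$
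Every minimizer $u_\varepsilon$ therefore satisfies $\int(r')^2d\mu\le4e^{-3/\varepsilon}$. It follows that $|r(1)|\le2\sqrt\varepsilon\,e^{-1/\varepsilon}\le\sqrt\varepsilon/4$. Together with (17), this gives
$$d(u_\varepsilon(1),S_1o)\ge\sqrt\varepsilon/4.\tag{18}$$

*Proof of Theorem B(c).* Choose $\varepsilon_n\to0$ with $\varepsilon_n\le1/32$ and $\varrho(\varepsilon_n)\le4^{-n}\sqrt{\varepsilon_n}$. Let $(X_n,d_n,F_n)$ be the example above for $\varepsilon_n$. Let $X$ be the set of sequences $x=(x^n)\in\prod X_n$ at finite distance from $x_0=(o,o,\dots)$, where
$$d^2(x,y)=\sum_n4^{-n}d_n^2(x^n,y^n),\qquad F(x)=\sum_n4^{-n}F_n(x^n).$$
The function $F$ is Lipschitz. Summing the time-integrated inequalities (3) shows that the coordinatewise flow is an EVI flow with $\Lambda=35$.

For curves $u=(u^n)$ one has $|u'|^2=\sum4^{-n}|(u^n)'|^2$ almost everywhere. Indeed, finite partial sums give one inequality and Minkowski's inequality gives the other. Thus $I_\varepsilon$ splits as a weighted sum, in which each coordinate functional has minimum at most $4$. Consequently minimizers exist, and they are exactly the coordinatewise minimizers.

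By (18), the error at time $1$ for $\varepsilon=\varepsilon_n$ is at least $2^{-n}\sqrt{\varepsilon_n}/4\ge2^{n-2}\varrho(\varepsilon_n)$. ∎

## 6. Proof of Theorem C

For $k\ge1$ let $a_k=2\cdot4^{-k}$, $r_k=64^{-k}$ and $J_k=(a_k-r_k,a_k+r_k)$. Note that $\overline{J_k}\subset(4^{-k},4^{1-k})$. On $[0,1]$ define
$$b(x)=\sum_k\log^+\frac{r_k}{|x-a_k|},\qquad f(x)=1-x^{3/2}+b(x),$$
with $f(a_k)=\infty$. Set
$$X=[0,1]^2\setminus\{(a_k,0):k\ge1\},\qquad F(x,y)=f(x),\qquad x_0=(0,0).$$

**The hypotheses.** The function $f$ is nonnegative and lower semicontinuous. The sublevels of $F$ are the compact subsets $\{f\le M\}\times[0,1]$ of $X$, so (K) holds. For both distances $|\nabla F|(x,y)=|\nabla f|(x)$, so it suffices to check (S) and (C) for $f$.

Near any $x>0$ with $f(x)<\infty$, the function $f$ is the maximum of at most two smooth functions. It is therefore continuous and semiconvex there, and its slope is lower semicontinuous.

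At $0$ the slope vanishes, so (S) is automatic. On $J_k$ the slope is at least $64^k-3/2$. Hence a sequence tending to $0$ with bounded slopes eventually avoids $\bigcup J_k$, and its energies tend to $f(0)$. This proves (C).

**The one-dimensional problem.** Fix $\varepsilon$. By [GQ, Theorem 2.7], the problem for $f$ on $[0,1]$ has a minimizer $\xi$ from $0$. Let $v$ be its cost.

For $s=4^{-j}$ we have $b(s)=0$ and $\int_0^sb=2\sum_{k>j}r_k\le s^3$. The competitor $t\mapsto s\min(t/\varepsilon,1)$ therefore gives, for large $j$,
$$v\le1+\frac{s^2}{2\varepsilon}+s^2-e^{-1}s^{3/2}<1=f(0).$$
So every one-dimensional minimizer is nonconstant. By continuity, it passes through $a_k$ for all large $k$.

The curves $u_n=(\xi,\xi/n)$ lie in $X$ and start from $x_0$.

**(a)** For the Euclidean distance, a curve $(x,y)$ from $x_0$ has cost at least $v+\frac\varepsilon2\int(y')^2d\mu$. Also $I(u_n)\le(1+n^{-2})v$, so the infimum is $v$. A minimizer would have $y\equiv0$, and its first coordinate would be a one-dimensional minimizer. It would then pass through a removed point $(a_k,0)$, which is impossible.

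**(b)** For the maximum distance, every curve from $x_0$ has cost at least $v$, and $I(u_n)=v$. So each $u_n$ is a minimizer. At a time $t$ with $\xi(t)=a_k$, the sequence $u_n(t)=(a_k,a_k/n)$ has no subsequence converging in $X$. ∎

## 7. Proof of Theorem D

### Part (a)

Suppose that $|\nabla V|(x)<L<G(x)$. Since $F$ is lower semicontinuous, there are $\rho,\kappa>0$ such that
$$V(y)\ge V(x)-L\,d(x,y),\qquad F(y)\ge V(x)+\frac\varepsilon2L^2+\kappa\qquad\text{whenever }d(x,y)\le\rho.$$

Let $u$ be any curve from $x$. Let $\tau$ be the smaller of $1$ and the first time at which $d(x,u(t))=\rho$. Since $e^{-\tau/\varepsilon}d(x,u(\tau))\le\varepsilon\int_0^\tau|u'|\,d\mu$, we have
$$\begin{aligned}I(u)-V(x)&\ge\int_0^\tau\Big(\frac\varepsilon2|u'|^2+F(u)-V(x)\Big)d\mu+e^{-\tau/\varepsilon}\big(V(u(\tau))-V(x)\big)\\&\ge\int_0^\tau\Big(\frac\varepsilon2(|u'|-L)^2+\kappa\Big)d\mu\\&\ge c\int_0^\tau(1+|u'|)\,dt\ \ge\ c\min(1,\rho).\end{aligned}$$
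Here $c>0$ depends only on $\varepsilon$, $L$ and $\kappa$. Taking the infimum over $u$ gives a contradiction. ∎

### Part (b)

If $F(x)=\infty$, equality follows from (a). For $x\in D(F)$ we prove equality under the following weaker condition.

**(J)** For every $\alpha>0$ there is $\rho>0$ such that each $y\in D(F)$ with $d(x,y)<\rho$ can be reached by a Lipschitz curve $\xi:[0,1]\to X$ from $x$ satisfying
$$|\xi'|\le(1+\alpha)d(x,y),\qquad F(\xi(s))\le(1-s)F(x)+sF(y)+\alpha.$$

If $X$ is a length space and $F$ is continuous at $x$, almost minimizing constant-speed curves give (J). Geodesic semiconvexity means that, for some constant $\Lambda$, any $x,y\in D(F)$ are joined by a geodesic along which
$$F(\xi(s))\le(1-s)F(x)+sF(y)+\tfrac\Lambda2s(1-s)d^2(x,y).$$
This also gives (J).

Assume (J), and suppose for a contradiction that $G(x)<L<|\nabla V|(x)$.

**Step 1.** We claim that there are $\beta>1$ and $\rho>0$ such that
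$$0<d(x,y)<\rho,\quad Q:=\frac{V(x)-V(y)}{d(x,y)}\ge L\qquad\Longrightarrow\qquad G(y)\ge\beta Q.\tag{19}$$
This is trivial when $F(y)=\infty$, so let $y\in D(F)$. Write $r=d(x,y)$ and $\Delta=V(x)-V(y)=Qr$.

Run through the curve from (J) in time $\tau$, and then continue almost optimally from $y$. Along the first part,
$$F(\xi(s))-V(y)\le(1-s)\Big(\frac\varepsilon2G(x)^2+\Delta\Big)+s\,\frac\varepsilon2G(y)^2+\alpha.$$
The right side is nonnegative, and the density of $\mu$ is at most $1/\varepsilon$. Hence
$$\Delta\le\frac{(1+\alpha)^2r^2}{2\tau}+\frac\tau2B,\qquad B=\frac{G(x)^2+G(y)^2}2+\frac{\Delta+2\alpha}\varepsilon.$$
Optimizing in $\tau$ gives $Q^2\le(1+\alpha)^2B$. Therefore
$$\frac{G(y)^2}{Q^2}\ge\frac2{(1+\alpha)^2}-\frac{G(x)^2}{L^2}-\frac{2\rho}{\varepsilon L}-\frac{4\alpha}{\varepsilon L^2}.$$
Since $G(x)<L$, the right side exceeds $1$ when $\alpha$ and $\rho$ are small. This proves (19).

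**Step 2.** We use a barrier, as in comparison arguments for viscosity solutions. Put
$$\varphi(r)=Lr+V(x)(r/\rho)^\beta,\qquad\Psi(y)=V(x)-\varphi(d(x,y)),\qquad c=(\beta-1)L.$$
The set $\Omega=\{V<\Psi\}$ is nonempty, because $|\nabla V|(x)>L$ and $\varphi(r)=Lr+o(r)$.

If $y\in\Omega$ and $r=d(x,y)$, then $0<r<\rho$, since $V\ge0$. So (19) gives
$$G(y)\ge\beta\varphi(r)/r=\varphi'(r)+c.\tag{20}$$

Fix $y_0\in\Omega$ and $T>4V(x)/c^2$. Choose $\delta>0$ with
$$\delta<\Psi(y_0)-V(y_0),\qquad\delta e^{T/\varepsilon}/\varepsilon\le c^2/4,$$
and let $u$ be a $\delta$-minimizer from $y_0$. With the notation of Lemma 1, the function $Z=\Psi\circ u-W$ is absolutely continuous on $[0,T]$, and $Z(0)>0$.

Whenever $Z(t)>0$ we have $u(t)\in\Omega$, because $V(u(t))\le W(t)$. Write $\varphi'$ for $\varphi'(d(x,u(t)))$. By (7) and (20), almost everywhere on $\{Z>0\}$,
$$Z'\ge-\varphi'|u'|+\frac12|u'|^2+\frac12\gamma^2-\frac{c^2}4\ge\frac12\big(\gamma^2-(\varphi')^2\big)-\frac{c^2}4\ge\frac{c^2}4.$$
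So $Z$ stays positive, and $Z(T)>V(x)$. This contradicts $\Psi\le V(x)$ and $W\ge0$. ∎

By (7), under either hypothesis of (b), imposed at every point, each exact minimizer is a maximal slope curve for $V_\varepsilon$.

### Part (c)

Let $F_0(y)=(1-\sqrt{|y|})_+$ on $\mathbb R$, with value function $V^0$. For small $s>0$, the competitor $s\min(t/\varepsilon,1)$ gives
$$V^0(0)\le1+\frac{s^2}{2\varepsilon}-e^{-1}\sqrt s<1.$$
Choose $a\in(V^0(0),1)$. Define $F(0)=a$ and $F=F_0$ elsewhere.

The function $F$ is lower semicontinuous, and it is continuous and locally semiconvex away from $0$. A sequence tending to $0$ with bounded slopes is eventually equal to $0$. So (K), (S) and (C) hold. Moreover, $V(0)\le V^0(0)<a$.

Let $u$ be a minimizer from $0$, so that $E=V\circ u$ in Lemma 1. By lower semicontinuity, $\gamma>0$ near $t=0$. Then (7) gives $V(u(t))<V(0)$, and hence $u(t)\ne0$, for every $t>0$. As $t\downarrow0$, it follows that $F(u(t))\to1$ and
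$$\gamma(t)\to L:=\sqrt{2(1-V(0))/\varepsilon}.$$
Using (7) again,
$$V(0)-V(u(t))\ge\int_0^t\gamma|u'|\ge(L-o(1))\,|u(t)|.$$
Thus $|\nabla V|(0)\ge L>\sqrt{2(a-V(0))/\varepsilon}=G(0)$. ∎
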